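# Long-lived moving solitons and the mobility threshold of Bose–Einstein condensates in optical lattices of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the motion of bright solitons through an optical lattice in the one-dimensional Gross–Pitaevskii equation, without the tight-binding approximation. We first construct solitons of finite amplitude whose energy per atom $k^2$ is large and exceeds the lattice depth $V_0$ by a fixed fraction. We then prove that they follow the classical trajectory for times $\exp(c\sqrt k)$, uniformly in the depth. Finally we show that, below $V_0$, a state of bounded density cannot move fast as a whole. In deep lattices, the threshold for fast soliton motion is therefore asymptotically $V_0$ per atom.

## I. Introduction

Bright solitons of attractive Bose–Einstein condensates [1] carry atoms without spreading. An optical lattice breaks translation invariance and may destroy this mobility. In the tight-binding approximation, the Gross–Pitaevskii equation (GPE) becomes the discrete nonlinear Schrödinger equation (DNLSE) [2], whose solitons are pinned by the Peierls–Nabarro (PN) barrier [3].

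Ahufinger, Sanpera, Pedri, Santos and Lewenstein [4] compared this barrier with simulations of the full GPE. They found that it predicts the onset of motion only in moderately deep lattices. For depths of ten recoil energies or more, they reported that no kick moved the soliton. This raises three questions: whether deep lattices support moving solitons of finite amplitude, at what energy, and for how long.

A permanent travelling wave should not be expected. Perturbative and numerical studies describe dressed solitons that cross a periodic potential [5], but also show that moving solitons radiate [6–8]. The closest rigorous results that we know of are the following.

- For a weak lattice, Pelinovsky and Schneider constructed travelling pulses with small tails on a large finite interval [9]. Related pulses exist for a periodic wave equation over polynomially long times [10].
- At finite depth, broad packets of small amplitude obey an envelope equation on its natural time scale [11].
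- For the DNLSE with small mesh $h$, Bernier and Faou proved that moving solitons persist for times of order $h^{-2}$, and noted that exponentially long times are expected [12].
- For decaying potentials, there are results on fast solitons [13] and on long times at weak coupling [14].

Here we treat the full GPE with a soliton of finite amplitude, a lattice of unrestricted depth and stretched-exponential times. Fix the soliton width and any $\nu\in(0,1)$. We prove that, if $k$ is large and $V_0\le(1-\nu)k^2$, there are solitons with energy per atom close to $k^2$ that cross $\exp(c\sqrt k)$ sites with exponentially small error (Theorem 1). The constants do not depend on $V_0$. The lattice need not be a small perturbation, since the velocity and width may change by a large factor within each period. We also prove that the condition $k^2>V_0$ is asymptotically sharp for fast motion (Theorem 2).

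The paper is organized as follows. Section II introduces the model and a coordinate adapted to the classical motion. Section III constructs the moving profile, and Sec. IV shows that its excitations grow at most polynomially over the relevant times. Section V contains the results on mobility, and Sec. VI our conclusions.

## II. Physical system

We measure lengths in units of the inverse recoil wavenumber and energies in units of the recoil energy. The attractive GPE reads
$$i\psi_t=H\psi-2|\psi|^2\psi,\qquad H=-\partial_x^2+V,\qquad V=V_0\sin^2x. \tag{1}$$
It is globally well posed in $H^1(\mathbb R)$. It conserves $N=\|\psi\|_{L^2}^2$, which is proportional to the atom number, and the energy $\langle H\psi,\psi\rangle-\int|\psi|^4$.

Fix $\nu\in(0,1)$ and an inverse width $\eta>0$, and assume
$$0\le V_0\le(1-\nu)k^2. \tag{2}$$
A classical atom of energy $k^2$ has momentum $kp(x)$, where $p=(1-V/k^2)^{1/2}\ge\sqrt\nu$. As in the WKB method, we use its rescaled time of flight as a coordinate:
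$$s(x)=\ell\int_0^x\frac{dx'}{p},\qquad \ell=2\pi\Big/\int_0^\pi\frac{dx'}{p},\qquad v=2k\ell .$$
Thus $s(x+\pi)=s(x)+2\pi$ and $4\sqrt\nu\,k\le v\le4k$. Regard $b=ds/dx=\ell/p$ as a function of $s$, and put
$$a=b^2,\qquad r=\Lambda-\tfrac12bb''-\tfrac14b'^2 .$$
Let $a_m,b_m,r_m$ be the Fourier coefficients of these even, $2\pi$-periodic functions. We choose the constant $\Lambda$ so that $r_0=a_0\eta^2$.

Now make the $L^2$-unitary substitution
$$\psi(t,x)=b^{1/2}\exp\Big(ik\int_0^xp\,dx'-i(k^2-\Lambda)t\Big)\,u\big(t,s(x)-vt\big). \tag{3}$$
For a function $f(s)$ one has
$$b^{-1/2}(2p\partial_x+p_x)(b^{1/2}f)=2\ell f_s,\qquad b^{-1/2}\partial_x^2(b^{1/2}f)=(af_s)_s+(\Lambda-r)f .$$
Hence, with $y=s-vt$, Eq. (1) is exactly equivalent to
$$iu_t=\mathcal N(u):=-\partial_y(a\,\partial_yu)+ru-2b|u|^2u. \tag{4}$$
Here and below, $a,b,r$ are evaluated at $y+\theta$, and $\theta=vt$ in Eq. (4).

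The large potential has disappeared. The coefficients depend only on $V_0/k^2$, which ranges over a compact interval. They are therefore analytic and bounded in a fixed complex strip, and $a,b$ have a fixed positive lower bound on the real axis. We fix $\sigma>0$ such that
$$5\sigma<\frac{\pi}{2\eta},\qquad \sum_me^{5\sigma|m|}\big(|a_m|+|b_m|+|r_m|\big)\le C .$$
The $\theta$-average of Eq. (4) has the stationary solution
$$Q(y)=\eta\sqrt{a_0/b_0}\;\mathrm{sech}\,\eta y .$$

We shall use the scales
$$L=\kappa\sqrt v,\qquad \delta=e^{-\sigma L}.$$
In Secs. III and IV, the positive constants $c,C$ depend only on $\nu$ and $\eta$. We first take $\kappa$ small in terms of these constants, and then take $v$ large.

## III. Construction of the moving profile

We look for an approximate solution $U(y,vt)$ of Eq. (4), with $U$ $2\pi$-periodic in $\theta$. Its residual is
$$\mathcal E=-iv\partial_\theta U+\mathcal N(U).$$
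As in exponential averaging [15], we discard momenta above a threshold that grows with the driving frequency.

Write $f=\sum_nf_n(y)e^{in\theta}$ and $f_\perp=f-f_0$. Let $\xi$ be the momentum dual to $y$, and let $\Pi_K$ project onto $|\xi|\le K$. The derivative $\partial=\partial_y-\partial_\theta$ annihilates $a$, $b$ and $r$.

For $l=1,\dots,4$, let $X_l$ be the space with norm
$$|f|_l=\sum_n\big\|(1+\xi^2)^{1/2}e^{l\sigma|\xi|}\hat f_n\big\|_{L^2}.$$
Products, complex conjugation and multiplication by $a,b,r$ are bounded on $X_l$. Every power of $\partial_y$ maps $X_l$ boundedly into $X_{l-1}$, and $Q\in X_4$.

**Lemma 1.** *There is a profile $U=\Pi_LU$ such that*
$$|U-Q|_3+|\partial_\theta U|_2\le \frac Cv,\qquad \sup_\theta\big(\|\mathcal E\|_{L^2_y}+\|\partial\mathcal E\|_{L^2_y}\big)\le C\delta .$$

*Proof.* We work in the real subspace of $X_3$ defined by $f(-y,-\theta)=\overline{f(y,\theta)}$. All the maps below preserve it, because $a,b,r$ are real and even.

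Put $\Pi=\Pi_L$ and $D=a_0(\eta^2-\partial_y^2)$. Then $D^{-1}\mathcal N$ is a bounded cubic polynomial map of $X_3$. Consequently $\Pi\mathcal N$ has Lipschitz constant $CL^2$ on a fixed ball.

On $\theta$-independent functions, the derivative of $(D^{-1}\mathcal N)_0$ at $Q$ is $1-\mathcal C$, where
$$\mathcal Ch=(\eta^2-\partial_y^2)^{-1}\big[\eta^2\,\mathrm{sech}^2(\eta y)\,(4h+2\bar h)\big].$$
The weighted Fourier kernel of $\mathcal C$ is square integrable, so $\mathcal C$ is compact. The null space of $1-\mathcal C$ is spanned over $\mathbb R$ by $Q'$ and $iQ$ [16], and meets our subspace only at zero. Hence $1-\mathcal C$ is invertible there. Since $\Pi\mathcal C\to\mathcal C$ in norm, $(1-\Pi\mathcal C)^{-1}$ is uniformly bounded for large $L$.

For $U=\Pi Q+h$ with $h=\Pi h$, the equation $\Pi\mathcal E=0$ is the fixed-point problem
$$h_0=h_0-(1-\Pi\mathcal C)^{-1}\Pi D^{-1}\mathcal N(U)_0,\qquad h_\perp=(iv\partial_\theta)^{-1}\Pi\,\mathcal N(U)_\perp .$$
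At $h=0$, the first right-hand side is $O(\delta)$, because $\mathcal N(Q)_0=0$ and $|Q-\Pi Q|_3\le C\delta$. The second is $O(1/v)$, because $\Pi Q$ is bounded in $X_4$.

The derivative of the first right-hand side is $O(|h|_3+\delta)$ in $h_0$ and $O(1)$ in $h_\perp$. That of the second is $O(L^2/v)=O(\kappa^2)$. Use the norm $|h_0|_3+C_1|h_\perp|_3$, with $C_1$ large and then $\kappa$ small. The map is then a contraction on a ball of radius $C/v$, and this gives $U$.

Now $\mathcal N(U)$ is bounded in $X_2$ and $iv\partial_\theta U=\Pi\mathcal N(U)$, which gives the bound on $\partial_\theta U$. It follows that $\partial\mathcal N(U)=\mathcal N'(U)\partial U$ is bounded in $X_1$. Since $\mathcal E=(1-\Pi)\mathcal N(U)$, the remaining bounds follow from the exponential weight. ∎

## IV. Growth of the excitations

A small residual does not by itself give a long lifetime, because Gronwall's inequality loses a factor $e^{Ct}$. We must exclude even a very weak parametric instability.

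The linearization of Eq. (4) at $U$, for the pair $(w,\bar w)$, is
$$iJ\partial_tW=\mathcal M(vt)W,\qquad \mathcal M=-\partial_ya\partial_y+r-B, \tag{5}$$
where
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad B=b\begin{pmatrix}4|U|^2&2U^2\\2\bar U^2&4|U|^2\end{pmatrix}.$$
We treat the two components $W^j$, $j=\pm1$, as independent. Let $\beta$ be a uniform bound for the matrix norm of $B$.

Following the Floquet approach [17], we introduce the symmetric operator $\mathcal K=-ivJ\partial_\theta+\mathcal M$ and study
$$(\mathcal K-zJ)W=F,\qquad |\mathrm{Re}\,z|\le v/2,\qquad 0<\gamma:=\mathrm{Im}\,z\le\beta+1. \tag{6}$$
For functions of $(y,\theta)$, norms and inner products are those of $L^2(dy\,d\theta/2\pi)$, and $\|f\|_1^2=\|f\|^2+\|f_y\|^2$. We assume $W,W_{yy},W_\theta\in L^2$, and abbreviate
$$\varepsilon=\|F\|+\delta\|W\| .$$

Split $\mathcal K=\mathcal D+\mathcal V$, where $\mathcal D$ has symbol $a_0(\xi^2+\eta^2)+jvn$. Then
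$$\widehat{[(\mathcal V+B)W]}_n(\xi)=\sum_{m\ne0}\big[\xi(\xi-m)a_m+r_m\big]\hat W_{n-m}(\xi-m), \tag{7}$$
and $|\langle\mathcal Vf,g\rangle|\le C\|f\|_1\|g\|_1$. For small $\kappa$, the symbols satisfy
$$|\mathcal D-jz|\ge v|n|/4,\qquad |\mathcal D|\le2v|n|\qquad(n\neq0,\ |\xi|\le6L). \tag{8}$$

We first consider fast excitations, which leave the soliton before they can be amplified. The proof is a local smoothing estimate of the type introduced by Kato [18].

**Lemma 2.** *If $W$ solves Eq. (6) and has momenta only in $|\xi|\ge L$, then $\|W\|\le C\gamma^{-1}\varepsilon$.*

*Proof.* The function $G=\sum_n|U_n|$ is bounded in $H^1(\mathbb R)$. Put
$$\mu=G^2+G'^2,\qquad g(y)=\frac{\sin y}{y},\qquad \Gamma=\mu*g^2 .$$
Then $\|\Gamma\|_{L^1}\le C$, and Sobolev's inequality on unit intervals gives $|B|\le CG^2\le C\Gamma$.

For $d=\pm1$, let $W^{jd}$ be the part of $W^j$ with $d\xi>0$, and define
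$$\phi^{jd}(y)=-j\big(1+\|\Gamma\|_{L^1}\big)+d\int_0^y\Gamma .$$
This function is bounded, satisfies $-j\phi^{jd}\ge1$, and has Fourier support in $[-2,2]$. We pair component $j$ of Eq. (6) with $\phi^{jd}W^{jd}$ and take the imaginary part.

The part $W^{j,-d}$ contributes $O(\delta\|W\|^2)$ through the terms other than $B$. Indeed, only harmonics $|m|\ge2L-2$ in Eq. (7) connect the two supports, and on them $|\xi(\xi-m)|\le m^2$.

For $W^{jd}$ itself, the terms $\partial_\theta$ and $r$ give zero, and the term $-jz$ gives at least $\gamma\|W^{jd}\|^2$. Since $a=b^2$, the second-order term gives
$$d\,\mathrm{Im}\langle b^2\Gamma\,\partial_yW^{jd},W^{jd}\rangle=\int\mu(y')\,\big\langle-id\,\partial_y(bf),\,bf\big\rangle\,dy',\qquad f=g(\cdot-y')W^{jd}.$$
The momenta of $f$ satisfy $d\xi\ge L-1$. If the harmonic $b_m$ moves one of them into the region $d\xi<L/2$, the new momentum satisfies $L/2-d\xi\le|m|$. Therefore
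$$\big\langle-id\,\partial_y(bf),bf\big\rangle\ge\frac L2\|bf\|^2-\Big(\sum_m|m|^{1/2}|b_m|\Big)^2\|f\|^2\ge(cL-C)\|f\|^2 .$$
Integration against $\mu$ turns $\|f\|^2$ into $\|\Gamma^{1/2}W^{jd}\|^2$.

The terms containing $B$ are at most $C\sum_{j,d}\|\Gamma^{1/2}W^{jd}\|^2$. Summing over $j$ and $d$, we obtain
$$\gamma\|W\|^2+(cL-C)\sum_{j,d}\|\Gamma^{1/2}W^{jd}\|^2\le C\varepsilon\|W\| .$$
For large $L$, the second term on the left is nonnegative. ∎

Slow excitations are controlled by the energy. Let $A_+=D-6b_0Q^2$ and $A_-=D-2b_0Q^2$. We use the standard coercivity estimates for the cubic soliton [16]:
$$\begin{aligned}\langle A_+f,f\rangle&\ge c\|f\|_{H^1}^2-C|\langle f,Q\rangle|^2&&\text{if }f\perp Q',\\ \langle A_-f,f\rangle&\ge c\|f\|_{H^1}^2&&\text{if }f\perp Q.\end{aligned} \tag{9}$$

**Lemma 3.** *If $W$ solves Eq. (6) and has momenta only in $|\xi|\le5L$, then $\|W\|\le Cv\gamma^{-2}\varepsilon$.*

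*Proof.* We first remove the phase and translation modes
$$Z_1=(U,-\bar U),\qquad Z_2=(\partial U,\overline{\partial U}).$$
These have momenta in $|\xi|\le L$. They satisfy $\mathcal KZ_1=(\mathcal E,-\bar{\mathcal E})$ and $\mathcal KZ_2=(\partial\mathcal E,\overline{\partial\mathcal E})$, so $\|\mathcal KZ_i\|\le C\delta$. Also $Z_i=JY_i+O(1/v)$, where $Y_1=(Q,Q)$ and $Y_2=(Q',-Q')$ are orthogonal.

We can therefore write
$$W=R+Z,\qquad Z=\alpha_1Z_1+\alpha_2Z_2,\qquad R\perp JY_1,\ JY_2,$$
with $|\alpha|\le C\|W\|$. Then
$$(\mathcal K-zJ)R=zJZ+F_1,\qquad\|F_1\|\le C\varepsilon. \tag{10}$$
Put $\Theta=\|R\|_1+\varepsilon$, and pair Eq. (10) with $Y_i$. Since $\|\mathcal KY_i\|\le C$ and $\langle JR,Y_i\rangle=0$, we find
$$|z||\alpha|\le C\Theta,\qquad \|W\|\le C(1+|z|^{-1})\Theta. \tag{11}$$

Next we project Eq. (10) onto $n\ne0$ and $|\xi|\le5L$. We have $\|\Pi_{5L}\mathcal VR\|\le CL\|R\|_1$. Equations (8) and (11) then give
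$$v\|R_\perp\|+\|\mathcal DR_\perp\|\le CL\Theta .$$
Hence $\|R_\perp\|_1\le C\kappa^2\Theta$ and $|\langle\mathcal DR_\perp,R_\perp\rangle|\le C\kappa^2\Theta^2$, so that
$$\langle\mathcal KR,R\rangle=\langle\mathcal KR_0,R_0\rangle+O(\kappa^2\Theta^2).$$
In the variables $(R_0^+\pm R_0^-)/\sqrt2$, the $\theta$-average of $\mathcal M$ is $\mathrm{diag}(A_+,A_-)+O(1/v)$. The orthogonality conditions on $R$ are exactly those in Eq. (9). Thus
$$c\|R\|_1^2\le\langle\mathcal KR,R\rangle+C|\langle R,Y_1\rangle|^2+C(\kappa^2+v^{-1})\Theta^2. \tag{12}$$

To bound $\langle R,Y_1\rangle$, pair Eq. (6) with $Z_1$. This gives $|z||\langle W,JZ_1\rangle|\le C\varepsilon$. Moreover, $\langle Z_1,JZ_1\rangle=0$, and $\langle Z_2,JZ_1\rangle=0$ because it is the integral of $\partial|U|^2$. Therefore
$$|\langle R,Y_1\rangle|\le C\gamma^{-1}\varepsilon+C\|R\|/v. \tag{13}$$

To bound $\langle\mathcal KR,R\rangle$, pair Eq. (6) with $W$. The imaginary part gives $\gamma|\langle JW,W\rangle|\le\|F\|\|W\|$, and hence
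$$|\langle\mathcal KW,W\rangle|\le2|z|\gamma^{-1}\|F\|\|W\| .$$
Replacing $W$ by $R$ changes the left side by $O(\delta\|W\|^2)$. By Eq. (11) and $\gamma\le|z|\le v$,
$$|\langle\mathcal KR,R\rangle|\le C|z|\gamma^{-1}\varepsilon\|W\|\le Cv\gamma^{-1}\varepsilon\,\Theta. \tag{14}$$

For small $\kappa$ and large $v$, Eqs. (12)–(14) imply $\Theta\le Cv\gamma^{-1}\varepsilon$. Equation (11) completes the proof. ∎

The slow and fast regions can be separated by a wide band of nonresonant momenta. An exponential weight, in the manner of Combes and Thomas [19], shows that they hardly interact.

**Lemma 4.** *If $\gamma\ge\delta^{1/3}$, every solution of Eq. (6) satisfies $\|W\|\le Cv^2\gamma^{-2}\|F\|$.*

*Proof.* The ranges of $a_0(\xi^2+\eta^2)$ on $L\le|\xi|\le3L$ and on $4L\le|\xi|\le6L$ are a distance $7a_0L^2$ apart. One of them is therefore at distance at least $3a_0L^2$ from $|\mathrm{Re}\,z|$. Hence we can choose $K\in\{2L,5L\}$ so that, on the band $\mathcal A=\{||\xi|-K|\le L\}$,
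$$|\mathcal D-jz|\ge a_0L^2\qquad(n=0,\ j=\pm1).$$

Define the momentum weight
$$\omega(\xi)=\exp\big[\sigma\max(0,\,L-||\xi|-K|)\big].$$
It equals $1$ outside $\mathcal A$, is at most $1/\delta$, and satisfies $\omega(\xi)\le e^{\sigma|\xi-\xi'|}\omega(\xi')$. By Lemma 1 and Young's inequality, $\|\omega BW\|\le C\|\omega W\|$.

We now divide Eq. (6) by $\mathcal D-zJ$ on $\mathcal A$. The row $n=0$ of Eq. (7) involves only $W_\perp$, so
$$\begin{aligned}\|\omega1_{\mathcal A}W_\perp\|&\le C\kappa^2\|\omega W\|+C\delta^{-1}\|F\|,\\ \|\omega1_{\mathcal A}W_0\|&\le C\|\omega W_\perp\|+CL^{-2}\|\omega W\|+C\delta^{-1}\|F\| .\end{aligned}$$
The parts outside $\mathcal A$ are bounded by $\|W\|$. Inserting the first inequality in the second and absorbing the small terms gives
$$\|\omega W\|\le C\big(\|W\|+\delta^{-1}\|F\|\big)=C\varepsilon/\delta .$$

The commutator $[\mathcal V,\Pi_K]$ connects $\xi'$ to $\xi$ only when $|\xi|$ and $|\xi'|$ lie on opposite sides of $K$. For such pairs,
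$$1\le\delta\,e^{\sigma|\xi-\xi'|}\omega(\xi'),\qquad |\xi|,|\xi'|\le K+|\xi-\xi'| .$$
Young's inequality therefore gives $\|[\mathcal V,\Pi_K]W\|\le CL^2\delta\|\omega W\|\le Cv\varepsilon$.

It follows that $\Pi_KW$ and $(1-\Pi_K)W$ each solve Eq. (6) with a source of norm at most $Cv\varepsilon$. Lemmas 2 and 3 yield
$$\|W\|\le Cv^2\gamma^{-2}\big(\|F\|+\delta\|W\|\big).$$
The last term can be absorbed, since $v^2\gamma^{-2}\delta\le v^2\delta^{1/3}\to0$. ∎

We now return to the time domain.

**Lemma 5.** *The propagator $S(t,t')$ of Eq. (5) satisfies*
$$\|S(t,t')\|_{L^2\to L^2}\le Cv^3(1+t)^2\qquad\text{for }0\le t'\le t\le\delta^{-1/3}-1 .$$

*Proof.* In the variable $s=y+vt$, Eq. (5) without $B$ has a time-independent self-adjoint generator with domain $H^2$. The perturbation $B$ is bounded on $L^2$ and on $H^2$. Thus $S$ preserves $H^2$, and $\|S(t,t')\|\le e^{\beta|t-t'|}$.

Let $\tau=2\pi/v$, $M=S(\tau,0)$ and $\lambda=e^{-iz\tau}$, with $z$ as in Lemma 4. For $f\in H^2$, put $h=(M-\lambda)f$ and
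$$W(\cdot,vt)=e^{izt}S(t,0)\Big(f-\frac t\tau M^{-1}h\Big),\qquad0\le t\le\tau .$$
This function equals $f$ at both endpoints. It solves Eq. (6) with
$$F=i\tau^{-1}e^{izt}JS(t,0)M^{-1}h .$$
Since $\|F\|\le Cv\|h\|$ and $\|f\|\le C(\|W\|+\|h\|)$, Lemma 4 gives
$$\|f\|\le Cv^3\gamma^{-2}\|(M-\lambda)f\|\qquad\big(|\lambda|=e^{\gamma\tau},\ \ \delta^{1/3}\le\gamma\le\beta+1\big). \tag{15}$$
By density, this holds for all $f\in L^2$.

A spectral point of $M$ of largest modulus is an approximate eigenvalue, and its modulus is at most $e^{\beta\tau}$. By Eq. (15), the spectral radius is therefore less than $\exp(\delta^{1/3}\tau)$. So Eq. (15) bounds the resolvent on circles that enclose the spectrum, and Cauchy's formula gives
$$\|M^n\|\le Cv^3\gamma^{-2}e^{\gamma n\tau}.$$
Take $\gamma=1/(1+t)$. The incomplete periods at the ends of $[t',t]$ cost only a constant. ∎

## V. Movement of the solitons and the mobility threshold

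Let $\Psi$ be the wavefunction (3) with $u=U(y,vt)$. By Lemma 1, for all $t$,
$$|\Psi(t,x)|=\eta\sqrt{\frac{a_0\,\ell}{b_0\,p(x)}}\;\mathrm{sech}\big[\eta\,(s(x)-vt)\big]+O(1/k) \tag{16}$$
in both $L^2$ and $L^\infty$. After each time $\tau=2\pi/v$, the function $\Psi$ repeats itself one site further on, up to a phase.

Its centre, defined by $s(x_c)=vt$, obeys the classical law
$$\dot x_c=2\sqrt{k^2-V(x_c)} .$$
Its norm is $N=2\eta a_0/b_0+O(1/k)$, and its energy per atom is $k^2+O(k)$. Our main result is that true solutions follow $\Psi$.

**Theorem 1.** *For every $\nu\in(0,1)$ and $\eta>0$, there are $k_0,c_0,C>0$ with the following property. Let $k\ge k_0$ and $0\le V_0\le(1-\nu)k^2$. Let $\psi$ solve Eq. (1), and put*
$$\rho=\|\psi(0)-\Psi(0)\|_{H^1}+e^{-c_0\sqrt k}.$$
*If $T\ge1$ and $(kT)^{11}\rho\le1$, then for $0\le t\le T$*
$$\|\psi(t)-\Psi(t)\|_{L^2}\le C(kT)^3\rho,\qquad\|\psi(t)-\Psi(t)\|_{L^\infty}\le1/k .$$
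*In particular, if $\|\psi(0)-\Psi(0)\|_{H^1}\le e^{-c_0\sqrt k}$, then*
$$\|\psi(t)-\Psi(t)\|_{L^2}\le e^{-c_0\sqrt k/2}\qquad\text{for }\ 0\le t\le e^{c_0\sqrt k/12}. \tag{17}$$

*Proof.* Take $c_0=2\sigma\kappa\nu^{1/4}$, so that $\delta\le e^{-c_0\sqrt k}\le\rho$. Then $T\le\delta^{-1/11}$, and Lemma 5 applies on $[0,T]$.

The initial norm is bounded and the initial energy is at most $Ck^2$. The conservation laws and the inequality $\int|\psi|^4\le\|\psi\|^3\|\psi_x\|$ give $\|\psi_x(t)\|\le Ck$ for all $t$. Hence $w=u-U(y,vt)$ satisfies
$$\|w_y\|\le Ck,\qquad \|w\|_\infty^2\le Ck\|w\|. \tag{18}$$
Its equation is
$$iw_t=\mathcal N'(U)w+\mathcal E+O(|w|^2+|w|^3).$$
While $\|w\|\le1/k$, Eq. (18) bounds the $L^2$ norm of the last term by $Ck^{1/2}\|w\|^{3/2}$.

Let $m(t)=\sup_{t'\le t}\|w(t')\|$. As long as $m\le1/k$, Duhamel's formula and Lemmas 1 and 5 give
$$m\le C_2(kT)^3\rho+C_2k^{7/2}T^3m^{3/2},$$
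with a constant $C_2\ge1$. Suppose that $m\le2C_2(kT)^3\rho$, as is true initially. Then $m\le Ck^{-8}$, and
$$k^{7/2}T^3m^{1/2}\le Ck^5T^{9/2}\rho^{1/2}\le Ck^{-1/2}.$$
For large $k$, this improves the assumed bound to $m\le\frac32C_2(kT)^3\rho$. By continuity, the bound holds up to time $T$.

The substitution (3) is unitary, so this is the $L^2$ estimate. The $L^\infty$ estimate follows from Eq. (18). Taking $T=e^{c_0\sqrt k/12}$ gives Eq. (17). ∎

These solitons have bounded peak density and cross at least $c\sqrt{V_0}$ sites per unit time. We next show that such motion is impossible below the top of the lattice. The argument rests on the decay of low-energy states in the classically forbidden region.

**Theorem 2.** *Let $\nu\in(0,1)$ and $V_0\ge1$. Let $\psi$ be an $H^1$ solution of Eq. (1) with*
$$\langle H\psi(0),\psi(0)\rangle\le(1-\nu)V_0N .$$
*Let $I$ be a bounded interval and $I'$ its $2\pi$-neighbourhood. Then, with $C$ depending only on $\nu$, for all $t\ge0$*
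$$\frac{\|\psi(t)\|_{L^2(I')}}{\sqrt N}\ge\sqrt{\frac\nu2}-\frac{\|\psi(0)\|_{L^2(\mathbb R\setminus I)}}{\sqrt N}-\frac{Ct}{\sqrt{V_0}}-2\int_0^t\|\psi(t')\|_\infty^2\,dt' .$$

*Proof.* Let $P$ be the spectral projection of $H$ onto $[0,(1-\nu/2)V_0]$. Chebyshev's inequality gives $\|P\psi(0)\|^2\ge\nu N/2$.

For a smooth cutoff $\zeta$, put $q(\zeta)=\|[H,\zeta]P\|$. Since $\|\partial_xP\|\le\sqrt{V_0}$, we have $q(\zeta)\le C\sqrt{V_0}$.

Suppose that $\zeta$ is supported in $\mathcal F=\{\sin^2x\ge1-\nu/4\}$, and let
$$\tilde H=-\partial_x^2+\max\big(V,(1-\nu/4)V_0\big).$$
Then $\tilde H\zeta P=H\zeta P=(\zeta P)(HP)+[H,\zeta]P$. Because $\tilde H\ge(1-\nu/4)V_0$ and $\|HP\|\le(1-\nu/2)V_0$, it follows that
$$\|\zeta P\|\le\frac{4q(\zeta)}{\nu V_0},\qquad\|\partial_x\zeta P\|^2\le\|\zeta P\|\,\|H\zeta P\|\le\frac{Cq(\zeta)^2}{V_0}.$$
Thus $q(\chi)\le CV_0^{-1/2}q(\zeta)$ whenever $\zeta=1$ near the support of $\chi'$.

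Choose $0\le\chi\le1$, equal to $1$ on $I$ and to $0$ outside $I'$, with transitions of fixed shape inside two components of $\mathcal F$. Applying the last inequality twice, with two nested cutoffs in $\mathcal F$, gives $q(\chi)\le CV_0^{-1/2}$.

Now let $\varphi(t)=e^{-itH}P\chi\psi(0)$. Then $\langle\chi\psi(0),\varphi(0)\rangle=\|\varphi\|^2$, and
$$\Big|\frac d{dt}\langle\chi\psi,\varphi\rangle\Big|\le\big(q(\chi)+2\|\psi\|_\infty^2\big)\sqrt N\,\|\varphi\| .$$
Integrate in time and apply the Cauchy–Schwarz inequality. The claim follows from $\|\varphi\|\ge\|P\psi(0)\|-\|(1-\chi)\psi(0)\|$. ∎

For example, suppose that the peak density stays below a fixed bound, and that at most a fraction $\nu/32$ of the atoms starts outside $I$. Then at least a fraction $\nu/8$ remains in $I'$ for a time independent of $V_0$. During that time, a soliton of Theorem 1 moves at least $c\sqrt{V_0}$ sites.

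Since $\nu$ is arbitrary in both theorems, they locate the threshold. As $V_0\to\infty$, solitons of bounded density and width can move as a whole at diverging speed if their energy per atom exceeds $V_0$ by any fixed fraction. They cannot do so if it falls short of $V_0$ by any fixed fraction.

Theorem 1 requires an accurately prepared state. For a plain kick, as used in Ref. [4], an elementary averaging argument gives a weaker statement that holds for every initial state.

**Proposition.** *Fix $V_0$ and a nonzero $u_0\in H^1$, for instance a pinned lattice soliton. Let $\psi(0)=e^{ikx}u_0$ with $k\ge1$. Then*
$$\|(-i\partial_x-k)\psi(t)\|_{L^2}\le C\qquad\text{for }0\le t\le k,$$
*with $C$ independent of $k$. The mean velocity of the atoms is therefore $2k+O(1)$ throughout this interval.*

*Proof.* Write $\psi=e^{i(kx-k^2t)}u(t,y)$ with $y=x-2kt$, and evaluate $V$ at $y+2kt$. Define
$$\mathcal G=\int\Big(|u_y|^2-|u|^4+\frac1k\,V\,\mathrm{Im}(\bar uu_y)\Big)dy .$$
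The local conservation laws for mass and momentum give
$$\frac{d\mathcal G}{dt}=\frac1k\int\Big[V'\big(2|u_y|^2-|u|^4\big)-\big(\tfrac12V'''+VV'\big)|u|^2\Big]dy ,$$
first for smooth data and then, in integrated form, by approximation. For a suitable constant $C$, the quantity $\mathcal G+C$ is comparable to $1+\|u_y\|^2$. Gronwall's inequality then gives $\|u_y\|^2\le Ce^{Ct/k}$. ∎

A sufficiently strong kick thus transports the atoms at every depth, although the proposition does not assert that they remain a soliton.

## VI. Conclusions

We have proved that optical lattices of any depth support moving solitons of finite amplitude. When the energy per atom $k^2$ is large and above the top of the lattice by a fixed fraction, they follow the classical trajectory for times $\exp(c\sqrt k)$, with constants independent of the depth. Below the top, fast motion of a whole soliton of bounded density is impossible. The immobility observed in Ref. [4] therefore does not extend to all energies. In deep lattices, the threshold for fast motion is set by $V_0$ and not by the PN barrier of the lowest band.

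The results have three limitations. First, $k_0$ and $c_0$ are not explicit, so we make no quantitative prediction for the parameters of Ref. [4]. Second, the full lifetime is proved only for data exponentially close to $\Psi(0)$. Third, we obtain only a lower bound on the lifetime. The first radiative resonance lies at $|\xi|\sim\sqrt v$, where the spectrum of the soliton has size $\exp(-C\sqrt k)$. This suggests that the power $\sqrt k$ is optimal, but we have not proved it.
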